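# Universality of vortex cluster expansion in the dissipative point vortex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal friction spreads a cluster of same-sign quantum vortices, and the late-time profile has been predicted to be a Rankine vortex whatever the initial state. Here we prove this universality for the discrete, noise-free point vortex dynamics, with no hydrodynamic approximation. Exceptional states exist for every vortex number $N$. At any fixed accuracy and large $N$, however, they fill a fraction at most $e^{-cN\ln N}$ of phase space. All other states approach the Rankine vortex to that accuracy, at the optimal rate $t^{-1/2}$, and stay close to it forever. The bound is uniform in the friction coefficient and assumes no smoothness, symmetry or statistical independence. For axisymmetric profiles bounded above and below on a disk, the agreement extends down to the inter-vortex spacing, up to a factor $\sqrt{\ln N}$.

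*Introduction—*Quantized vortices in a two-dimensional superfluid lose energy to the thermal component, so a cluster of like-signed vortices expands. Stockdale *et al.* [1] studied this process within vortex fluid theory [2,3] and proposed that every dense cluster becomes an expanding Rankine vortex, that is, a disk of uniform vorticity. Their evidence consisted of a uniform-density solution, its linear response to axisymmetric perturbations, simulations, and a condensate experiment.

Rigorous results cover parts of this picture. For the purely dissipative continuum equation, Bertozzi, Laurent and Léger [4] proved that bounded, compactly supported densities converge to the disk, with a sharp rate. Discrete vortices follow the continuum equation over finite times if they start close to a regular density [5,6]. For gradient dynamics, Jiang *et al.* [7] recently reached merely bounded densities, with a convergence exponent that deteriorates in time. Lee and Ghosal [8] obtained time-uniform estimates on a torus, for independent samples from smooth positive densities. These results do not settle the late-time behaviour of a general finite cluster in the plane. Indeed, relative equilibria such as vortex polygons keep their shape under friction [9], so universality cannot hold without exception.

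Here we show that the exceptions are superexponentially rare. The proof does not follow a continuum solution. We show that a cluster loses energy almost as fast as a Rankine vortex of the same energy, or faster, unless many of its vortices are abnormally crowded. Liouville's theorem then shows that few trajectories are crowded for long. A second argument gives nearly optimal finite-$N$ accuracy for a class of axisymmetric clusters. Complete proofs are in the Supplemental Material.

*Point vortex model—*We consider $N\ge2$ vortices of circulation $\Gamma$ at distinct points $z_i\in\mathbb C$, with mutual friction $\gamma>0$. In terms of $s=\gamma\Gamma t/\pi$, the equation of motion of Ref. [1] is

$$
\frac{dz_i}{ds}=\frac{\chi}{2}\,\bar a_i,\qquad a_i=\sum_{j\ne i}\frac1{z_i-z_j},\qquad \chi=1+\frac{\mathrm i}{\gamma}. \tag{1}
$$

The Rankine vortex of density $1/(\gamma\Gamma t)$ has radius $R(t)=\sqrt{Ns}$ and inter-vortex scale $\ell=R/\sqrt N$.

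Let $\mu=N^{-1}\sum_i\delta_{z_i}$, and let $\sigma_R$ be the uniform probability measure on $|z|\le R$. We compare them using the quadratic Wasserstein distance $W(t)=W_2(\mu,\sigma_R)$. This is the smallest root-mean-square displacement that turns the cluster into the top hat.

It is convenient to express the energy through a radius,

$$
R_E=e^{1/4}\prod_{i<j}|z_i-z_j|^{2/[N(N-1)]},\qquad
H=\frac{\rho_s\Gamma^2N(N-1)}{8\pi}\Big(\frac12-\ln\frac{R_E^2}{L^2}\Big), \tag{2}
$$

where $\rho_s$ is the superfluid density and $L$ is a reference length. For a uniform disk, $R_E$ is its actual radius. Write $\langle r^2\rangle=N^{-1}\sum_i|z_i|^2$ and $D=\sum_i|a_i|^2$. Since $\sum_iz_ia_i=N(N-1)/2$, Eq. (1) gives

$$
\frac{d\langle r^2\rangle}{dR^2}=\frac{N-1}{2N},\qquad
\frac{dR_E^2}{dR^2}=\frac{2R_E^2D}{N^2(N-1)}. \tag{3}
$$

Thus the cluster is bounded at finite times and $R_E$ increases. This excludes collisions, so solutions exist for all $t\ge0$. Moreover, $\bar a_i$ is antiholomorphic in $z_i$, so the vector field in Eq. (1) has zero divergence. The flow therefore preserves phase-space volume, despite the friction.

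*Universal expansion—*A centred regular polygon has $a_i=(N-1)/(2z_i)$ and remains a regular polygon. Its vortices share one radius, whereas $|z|$ has standard deviation $R/\sqrt{18}$ under $\sigma_R$. Hence $W\ge R/\sqrt{18}$ at all times. Our main result limits how common such behaviour can be.

**Theorem 1.** *There are absolute constants $c_0,C>0$ with the following property. Let $N\ge2$, $\gamma>0$, $r_0>0$ and $0<\varepsilon\le1/2$. Among initial configurations with $\langle r^2\rangle\le r_0^2$, the bound*

$$
W(t)\le r_0+\varepsilon R(t)\qquad\text{for all }t\ge0 \tag{4}
$$

*fails on a set whose fraction of the total volume is at most*

$$
\exp\Big[-N\Big(\frac{c_0\,\varepsilon^2\ln N}{\ln(1/\varepsilon)}-C\ln\frac1\varepsilon\Big)\Big]. \tag{5}
$$

Equivalently, $W/R\le\sqrt{t_0/t}+\varepsilon$, where $t_0=\pi r_0^2/(N\gamma\Gamma)$. Since $|\langle r\rangle-2R/3|\le W$, the growth law for the mean radius in Ref. [1] follows. For large $N$ one may take $\varepsilon$ of order $\ln\ln N/\sqrt{\ln N}$ and still have an exceptional fraction below $e^{-N}$.

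The first term of Eq. (4) is optimal. The centre of vorticity $z_c$ is conserved, and $W\ge|z_c|$. For $0<\lambda<1$, states with $|z_c|\ge\lambda r_0$ occupy a fraction $(1-\lambda^2)^N$, which exceeds (5) at large $N$.

Because (5) is superexponentially small, the theorem also applies to strongly correlated ensembles. Suppose that, with probability tending to one, $\langle r^2\rangle\le r_0^2$ and the joint probability density at the initial configuration is at most $r_0^{-2N}e^{o(N\ln N)}$. The available volume is at most $(e\pi r_0^2)^N$. For each fixed $\varepsilon$, Eq. (4) therefore holds with probability tending to one, even if $\gamma\to0$ as $N$ grows. Two examples are:

- independent samples from any density $f$ with $\int|z|^2f<r_0^2$ and $\int f\ln_+f<\infty$, by the law of large numbers. This includes the top-hat, Gaussian and ring ensembles of Ref. [1];
- any configuration with $\langle r^2\rangle\le r_0^2/4$, including a polygon, after each vortex is displaced independently and uniformly within a disk of radius $r_0/\ln N$.

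The mechanism is contained in two inequalities, valid for every configuration. With $P=\sum_{i\ne j}|z_i-z_j|^{-2}$, they read

$$
2R_E^2\,(D+P)\ge N^2(N-1), \tag{6}
$$

$$
W^2\le\langle r^2\rangle+\tfrac12R^2-\big(1-2N^{-1/2}\big)RR_E. \tag{7}
$$

Equations (3) and (6) give $dR_E^2/dR^2\ge D/(D+P)$, so the energy radius keeps pace with $R$ whenever $P\ll D$. Equation (7) then forces the cluster to be a disk. For points on a line, inequalities of these two types belong to free and finite free probability [10–12]. We derive the planar forms using Calogero's matrix representation of differentiation [13] and a Vandermonde identity analogous to that of Dumitriu and Edelman [14].

A few close vortices can make $P$ arbitrarily large, so Eq. (6) alone is not enough. We remove them using Melnikov's identity [15],

$$
D=P+\sum_{i<j<k}\varrho_{ijk}^{-2}, \tag{8}
$$

where $\varrho_{ijk}$ is the radius of the circle through three vortices (infinite if they are collinear). Every term is nonnegative. Hence $P\le D$, and deleting vortices can only decrease $D$.

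*Axisymmetric clusters—*The accuracy in Theorem 1 improves slowly with $N$. More information about the initial state gives a much finer estimate.

**Theorem 2.** *Let $\rho_0$ be an axisymmetric density of total number $N$, supported on $|z|\le b_0$, with $\kappa=\sup\rho_0/\inf\rho_0<\infty$ on that disk. Draw the vortices independently from $\rho_0/N$, and put $b^2=b_0^2+R^2$. Then*

$$
W(t)\le\frac{2\kappa b_0^2}{b(t)}+\Xi\,\frac{b(t)}{\sqrt N}\qquad\text{for all }t\ge0. \tag{9}
$$

*The random variable $\Xi$ does not depend on time, and $\mathbb E\,\Xi^2\le K\ln N$, where $K$ depends only on $\kappa$ and $\gamma$.*

Once $R^2\ge\sqrt N\,b_0^2$, the cluster therefore stays within a distance of order $\ell\sqrt{\ln N}$ of the top hat. No configuration can do better than $W=\ell/\sqrt2$, because each vortex must be spread over an area of at least $\pi\ell^2$.

The proof uses the modulated energy method [5,6]. Its usual form loses a power of $t$, owing to the strain just outside the cluster. We cancel this strain by adding an expanding version of the confinement term used in Refs. [16,17].

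*Conclusions—*We have shown that Rankine expansion is a property of the discrete vortex dynamics itself, outside a superexponentially small set of initial conditions. The result holds for all times and does not use the anomalous terms of vortex fluid theory.

The estimates have limits. Theorem 1 is informative only at large $N$, and does not account for the agreement observed with eleven vortices [1]. Theorem 2 excludes profiles with holes or unbounded tails, and its constant grows as $\gamma\to0$ unless $\kappa=1$. Whether general random clusters reach the inter-vortex scale in a time polynomial in $N$ is not decided here.

---

# Supplemental Material

Below, $C$ denotes absolute constants that may change between lines. We write $\mu_h$ for $\mu$ with each vortex smeared uniformly over a disk of radius $h$. We use three standard facts of potential theory.

1. Smearing does not decrease the mean of $\ln|z-z'|$ between two vortices. It leaves the mean unchanged if their disks do not overlap.
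2. The mean of $\ln|z-z'|$ within one disk is $\ln h-1/4$.
3. On bounded, compactly supported densities $f$ with $\int f=0$, the expression $\|f\|_*^2=-\iint\ln|z-z'|\,df\,df$ is the square of a norm.

## Dissipation and transport inequalities

### Matrix representation

Take $n\ge2$ distinct points. Put $Q(z)=\prod_i(z-z_i)$ and $V=\prod_{i<j}|z_i-z_j|$. Represent a polynomial $p$ of degree less than $n$ by the coordinates $c_i=p(z_i)/Q'(z_i)$, with squared norm $\sum_i|c_i|^2$. Lagrange interpolation gives $p=Q\sum_jc_j/(z-z_j)$, and hence

$$
\frac{p'(z_i)}{Q'(z_i)}=a_ic_i+\sum_{j\ne i}\frac{c_j}{z_i-z_j}.
$$

The differentiation operator $Y$ therefore has squared Frobenius norm $\|Y\|^2=D+P$. Multiplication by $z$ modulo $Q$ is the normal operator $Z=\operatorname{diag}(z_i)$.

Let $p_0,\dots,p_{n-1}$ be the monic orthogonal polynomials, with squared norms $\omega_k$, and put $\beta_k=(\omega_k/\omega_{k-1})^{1/2}$. From now on we use the orthonormal basis $p_k/\sqrt{\omega_k}$. Comparing leading coefficients gives

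$$
Z_{k,k-1}=\beta_k,\qquad Y_{k-1,k}=k/\beta_k,\qquad 1\le k<n. \tag{S1}
$$

The Gram determinant of the monomials is $\prod_k\omega_k=V^2\prod_i|Q'(z_i)|^{-2}=V^{-2}$. The coefficient of $z^{n-1}$ in $p$ is $\sum_ic_i$. Minimizing the norm subject to $\sum_ic_i=1$ therefore gives $\omega_{n-1}=1/n$. Consequently

$$
\prod_{k=1}^{n-1}\beta_k^{2k}=\frac{\omega_{n-1}^{\,n}}{\prod_{k=0}^{n-1}\omega_k}=n^{-n}V^2 .
$$

With the weights $w_k=2k/[n(n-1)]$, which sum to one, this becomes

$$
\prod_{k=1}^{n-1}\Big(\frac{\beta_k}{\sqrt k}\Big)^{w_k}=\frac{\eta_nR_E}{\sqrt n},\qquad
\eta_n=\sqrt n\,e^{-1/4}\prod_{k=1}^nk^{-k/[n(n-1)]}. \tag{S2}
$$

The sum $\sum_{k\le n}k\ln k$ exceeds $\int_0^nx\ln x\,dx=\frac12n^2\ln(n/\sqrt e)>0$, and the difference is $O(n\ln n)$. Thus $\eta_n\le1$ and $\eta_n\to1$.

### Dissipation inequality

By Eqs. (S1) and (S2) and the weighted arithmetic–geometric mean inequality,

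$$
D+P\ge\sum_k\frac{k^2}{\beta_k^2}=\frac{n(n-1)}2\sum_kw_k\frac{k}{\beta_k^2}\ge\frac{n^2(n-1)}{2\eta_n^2R_E^2}.
$$

Since $\eta_n\le1$, this proves Eq. (6).

### Transport inequality

For probability measures $\nu,\nu'$, let $\mathcal C(\nu,\nu')$ be the largest mean of $\operatorname{Re}(z\bar z')$ over their couplings. Then

$$
W_2^2(\nu,\nu')=\int|z|^2d\nu+\int|z|^2d\nu'-2\,\mathcal C(\nu,\nu').
$$

For $\nu$ with bounded, compactly supported density, define $R_E[\nu]=\exp(\frac14+\iint\ln|z-z'|\,d\nu\,d\nu)$. We first show that

$$
2\,\mathcal C(\nu,\sigma_R)\ge R\,R_E[\nu]. \tag{S3}
$$

By scaling, take $R=1$. Let $A$ be the matrix whose only nonzero entries are $A_{k,k-1}=\sqrt{k/n}$, so that $\|A\|^2=(n-1)/2$. The mean inequality and Eq. (S2) give, for every configuration,

$$
\operatorname{tr}(ZA^\dagger)=\frac{n(n-1)}{2\sqrt n}\sum_kw_k\frac{\beta_k}{\sqrt k}\ge\frac{n-1}2\,\eta_nR_E. \tag{S4}
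$$

Build $Z$ and $Z'$ from $n$ independent samples of $\nu$ and $\sigma_1$ respectively, each in its own polynomial basis. Almost surely, the empirical measures converge in $W_2$. By the strong law for pair averages (U-statistics), their energy radii converge to $R_E[\nu]$ and $1$. In particular $\|Z'\|^2=n/2+o(n)$, so Eq. (S4) gives $\|Z'-A\|^2=o(n)$. Since $\|Z\|^2=O(n)$,

$$
\operatorname{Re}\operatorname{tr}(ZZ'^\dagger)\ge\operatorname{tr}(ZA^\dagger)-\|Z\|\,\|Z'-A\|\ge\tfrac n2R_E[\nu]-o(n).
$$

The Hoffman–Wielandt theorem [18] states that the eigenvalues of two normal matrices can be paired so that $\sum_i|z_i-z_i'|^2\le\|Z-Z'\|^2$. For this pairing, $\operatorname{Re}\sum_iz_i\bar z_i'\ge\operatorname{Re}\operatorname{tr}(ZZ'^\dagger)$. Dividing by $n$ and letting $n\to\infty$ proves Eq. (S3).

Now take the $N$-vortex configuration and smear it with $h=R_E/\sqrt N$. Facts 1 and 2 give $R_E[\mu_h]\ge N^{-1/(2N)}R_E$. Smearing has root-mean-square displacement $h/\sqrt2$, so the Cauchy–Schwarz inequality gives $\mathcal C(\mu,\sigma_R)\ge\mathcal C(\mu_h,\sigma_R)-hR/2$. Therefore

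$$
2\,\mathcal C(\mu,\sigma_R)\ge\big(N^{-1/(2N)}-N^{-1/2}\big)RR_E\ge\big(1-2N^{-1/2}\big)RR_E,
$$

which is Eq. (7).

## Exceptional initial conditions

Applying the Cauchy–Schwarz inequality to $\sum_iz_ia_i=N(N-1)/2$ gives

$$
D\ge\frac{N(N-1)^2}{4\langle r^2\rangle}. \tag{S5}
$$

Together with Eq. (3), this shows that $R_E^2/\langle r^2\rangle$ never decreases.

Consider a configuration with $\langle r^2\rangle\le\alpha$. Call a vortex *crowded* if another lies at distance less than $\delta=\alpha^{1/2}N^{-3/4}$. Call the configuration *$\varphi$-crowded* if more than $\varphi N$ of its vortices are crowded.

### Clusters with few crowded vortices

Suppose that $N^{-1/2}\le\varphi\le1/4$ and that the configuration is not $\varphi$-crowded. We show that

$$
\frac{dR_E^2}{dR^2}\ge1-C_1\varphi\ln\frac1\varphi \tag{S6}
$$

for an absolute constant $C_1$.

Scale lengths so that $\alpha=1$, and put $R_*^2=N^2(N-1)/(2D)$. By Eq. (3), the left side of Eq. (S6) equals $R_E^2/R_*^2$. By Eq. (S5), $D\ge N^3/16$ and $R_*\le2$.

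Choose a set $B$ of $m=\lceil\varphi N\rceil$ vortices containing all the crowded ones. Let $G$ consist of the other $n=N-m$. Then $4\le\sqrt N\le m\le2\varphi N\le N/2$. Subscripts will denote quantities computed for either subcluster alone, with energy radii $R_G$ and $R_B$. Equation (8) gives

$$
D_G\le D,\qquad P_B\le D_B\le D.
$$

The points of $G$ are $\delta$-separated. By comparison of areas, the $k$th neighbour within $G$ of any of them is at distance at least $\delta\sqrt k/3$. Hence $P_G\le9N\delta^{-2}(1+\ln N)$, and

$$
P_G/D\le CN^{-1/2}\ln N\le C\varphi\ln(1/\varphi).
$$

Applying Eq. (6) to each subcluster yields

$$
\frac{R_G^2}{R_*^2}\ge\frac{n^2(n-1)}{N^2(N-1)}\,\frac{D}{D+P_G},\qquad
\frac{R_B^2}{R_*^2}\ge\frac{m^2(m-1)}{2N^2(N-1)}\ge\frac{\varphi^3}4 .
$$

Let $\Lambda_{GG}$, $\Lambda_{BB}$ and $\Lambda_{GB}$ be the means of $\ln(e^{1/4}|z_i-z_j|/R_*)$ over distinct pairs of the indicated types. The last two bounds imply

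$$
\Lambda_{GG}\ge-C\varphi\ln(1/\varphi),\qquad\Lambda_{BB}\ge-C\ln(1/\varphi).
$$

To bound the cross term, smear every vortex over a disk of radius $\delta/2$. The disks of $G$ do not overlap those of $B$, so $\Lambda_{GB}$ is unchanged. Apply fact 3 to the difference of the two smeared probability measures, and then facts 1 and 2. This gives

$$
2\Lambda_{GB}\ge\Big(1-\frac1n\Big)\Lambda_{GG}+\Big(1-\frac1m\Big)\Lambda_{BB}+\Big(\frac1n+\frac1m\Big)\ln\frac{\delta}{2R_*}\ge-C\ln\frac1\varphi,
$$

where we used $n\ge m\ge\sqrt N$ and $R_*\le2$.

Finally, $\ln(R_E/R_*)$ is a convex combination of the three means. Pairs involving $B$ have total weight at most $2m/N\le4\varphi$. Thus $\ln(R_E/R_*)\ge-C\varphi\ln(1/\varphi)$, which proves Eq. (S6).

### Phase-space volume of crowded clusters

Draw $N$ independent points with density $e^{-|z|^2/\alpha}/(\pi\alpha)$. Given its predecessors, each point lies within $\delta$ of one of them with probability at most $N\delta^2/\alpha=N^{-1/2}$.

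In a $\varphi$-crowded configuration, at least $\varphi N/2$ points have such a predecessor in either the forward or the reversed order of labels. Summing over the two orders and over subsets of labels bounds the probability by $2^{N+1}N^{-\varphi N/4}$.

On $\langle r^2\rangle\le\alpha$, the joint Gaussian density is at least $(e\pi\alpha)^{-N}$. The $\varphi$-crowded configurations in that set therefore have volume at most

$$
2\,(2e\pi\alpha)^N\,N^{-\varphi N/4}. \tag{S7}
$$

### Proof of Theorem 1

Scale lengths so that $r_0=1$, and use $u=R^2$ as time. By Eq. (3), $\langle r^2\rangle\le\alpha(u)=1+u/2$. We define crowding at time $u$ with this value of $\alpha$. Set

$$
\theta=\frac{\varepsilon^2}2,\qquad u_*=\frac5\theta,\qquad\varphi=\frac{4c_0\,\varepsilon^2}{\ln(1/\varepsilon)}.
$$

Choose the absolute constant $c_0$ so small that $\varphi\le1/4$ and $C_1\varphi\ln(1/\varphi)\le\theta$ for all $\varepsilon\le1/2$.

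Call an initial state *exceptional* if the times $u\in[0,u_*]$ at which it is $\varphi$-crowded have total length greater than $\varepsilon^2$. The flow is injective and preserves volume. Equation (S7) therefore bounds the volume of initial states that are $\varphi$-crowded at any given time. The set of all allowed initial states has volume $(\pi N)^N/N!\ge\pi^N$. By Fubini's theorem and Markov's inequality, the exceptional fraction is at most

$$
\frac{2u_*}{\varepsilon^2}\,[2e\,\alpha(u_*)]^N\,N^{-\varphi N/4}.
$$

This is bounded by (5) if $C$ is large enough.

There is nothing to prove unless (5) is less than one. In that case $\ln N>(C/c_0)\,\varepsilon^{-2}\ln^2(1/\varepsilon)$. After enlarging $C$, we may therefore assume $N^{-1/2}\le\min(\varphi,\theta/2)$.

Take a state that is not exceptional. Equation (S6) gives $dR_E^2/du\ge1-\theta$ whenever it is not $\varphi$-crowded, and $R_E$ increases at all other times. Hence

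$$
R_E^2\ge(1-\theta)(u-\varepsilon^2)\qquad(u\le u_*).
$$

For $u>u_*$, Eq. (3) gives $\langle r^2\rangle_u/\langle r^2\rangle_{u_*}\ge u/(u_*+4)$. Since $R_E^2/\langle r^2\rangle$ never decreases,

$$
R_E^2\ge(1-\theta)\,\frac{u_*-1}{u_*+4}\,u\ge(1-\theta)^2u .
$$

In both ranges $R_E\ge(1-\theta)R-\varepsilon$. Equation (7) now gives

$$
W^2\le1+R^2-(1-\theta)RR_E\le1+\varepsilon R+\varepsilon^2R^2\le(1+\varepsilon R)^2 .
$$

This proves Theorem 1. ∎

## Axisymmetric clusters

### Reference density

Let $q_0(m)$ be the squared radius enclosing a number $m\in[0,N]$ under $\rho_0$. Its derivative $1/(\pi\rho_0)$ lies in an interval $[s_-,s_+]$ with $s_+=\kappa s_-$.

Define $\rho$ at time $s$ by placing the circle that encloses $m$ at $r^2=q_0(m)+ms$. Its outer radius is $b$. For $r<b$, the three quantities $\pi\rho$, $m/r^2$ and $N/b^2$ all lie between $1/(s+s_+)$ and $1/(s+s_-)$. The length $\Delta(s)$ of this interval satisfies

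$$
\int_0^\infty\Delta\,ds=\ln\kappa,\qquad\frac{b^2\Delta}{N}\le\frac{\kappa s_-}{s+s_-}\le\frac{\kappa b_0^2}{b^2}. \tag{S8}
$$

For $r\le b$, put $\Omega=m/r^2$ and $\zeta=0$. For $r>b$, put

$$
\Omega=\frac N{b^2},\qquad\zeta=N\Big(\frac{r^2}{b^2}-1-\ln\frac{r^2}{b^2}\Big)\ge0 .
$$

The Lipschitz velocity field $v=\chi\Omega z/2$ transports $\rho$. It also transports $\zeta$, because it preserves $r/b$ outside the disk.

### Fluctuation energy

Let $f=N\mu-\rho$ and $h=b/\sqrt N$. Define

$$
F=-\iint_{z\ne z'}\ln|z-z'|\,df\,df,\qquad
\mathcal G=F+\sum_i\zeta(z_i)-N\ln h+K_0N,
$$

where $K_0\ge2+\kappa$ is a sufficiently large constant depending only on $\kappa$.

The gradient of $\mathcal G$ with respect to the $i$th position, written as a complex number, is $g_i=2\Omega(z_i)z_i-2\bar a_i$. Equation (1) is therefore $dz_i/ds=v(z_i)-\chi g_i/4$. Since $v$ transports both $\rho$ and $\zeta$,

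$$
\frac{d\mathcal G}{ds}=-\frac14\sum_i|g_i|^2-I[v]-\frac{N^2}{2b^2},\qquad
I[v]=\operatorname{Re}\iint_{z\ne z'}\frac{v(z)-v(z')}{z-z'}\,df\,df .
$$

Write $v=\chi Nz/(2b^2)+v_1$. Because $\iint_{z\ne z'}df\,df=-N$, the linear part cancels the last term of $d\mathcal G/ds$ exactly. The remainder $v_1$ vanishes outside the disk. Inside, $r\,\partial_r\Omega=2(\pi\rho-\Omega)$, so $\|\nabla v_1\|_\infty\le\frac32|\chi|\Delta$.

We now use the planar commutator estimate, which originates in Ref. [19], in the form of Theorem 1.1 of Ref. [6]. For a bounded, compactly supported density $\rho$ of total number $N$, any $N$ distinct points, and any Lipschitz field $v_1$, it states that

$$
|I[v_1]|\le C\|\nabla v_1\|_\infty\Big(F+\frac N2\ln\|\rho\|_\infty+CN\Big).
$$

Both sides are invariant under a change of length unit, so the normalization $\|\rho\|_\infty>1$ assumed there is no restriction.

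Here $\pi\|\rho\|_\infty\le\kappa/h^2$ and $\zeta\ge0$, so the bracket is at most $\mathcal G$ when $K_0$ is large. Hence $d\mathcal G/ds\le C|\chi|\Delta\,\mathcal G$. Equation (S8) gives

$$
\mathcal G(s)\le\kappa^{C|\chi|}\,\mathcal G(0)\qquad\text{for all }s\ge0. \tag{S9}
$$

### Proof of Theorem 2

If $\nabla^2\psi\le M$, the mean of $\psi$ over a disk of radius $h$ exceeds its central value by at most $Mh^2/8$. Apply this to $\ln|\cdot|*\rho$ with $M=2\kappa/h^2$, and to $\zeta$ with $M=4/h^2$. With facts 1 and 2, we obtain

$$
\|N\mu_h-\rho\|_*^2\le F-N\ln h+\frac N4+\frac{\kappa N}2,\qquad
N\!\int\zeta\,d\mu_h\le\sum_i\zeta(z_i)+\frac N2 .
$$

Since $K_0\ge2+\kappa$, it follows that

$$
\|N\mu_h-\rho\|_*^2+N\!\int\zeta\,d\mu_h+N\le\mathcal G. \tag{S10}
$$

Next, Eq. (S3) and the inequality $x\ge1+\ln x$ give

$$
\frac{W_2^2(\mu_h,\sigma_b)}{b^2}\le\int\frac{|z|^2}{b^2}\,d\mu_h-\frac12-\ln\frac{R_E[\mu_h]}b
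=\|\mu_h-\sigma_b\|_*^2+\frac1N\int\zeta\,d\mu_h .
$$

The equality uses the potential of a uniform disk, $-2\int\ln(|z-z'|/b)\,d\sigma_b(z')=1-|z|^2/b^2+\zeta(z)/N$.

Gauss's law and Eq. (S8) also give

$$
\|\rho/N-\sigma_b\|_*^2=\frac1{N^2}\int_0^b\Big(m-\frac{Nr^2}{b^2}\Big)^2\frac{dr}r\le\frac{b^4\Delta^2}{4N^2}\le\Big(\frac{\kappa b_0^2}{2b^2}\Big)^2 .
$$

Combining these two estimates with Eq. (S10) and the triangle inequality yields

$$
W_2(\mu_h,\sigma_b)\le\frac{b\sqrt{\mathcal G}}N+\frac{\kappa b_0^2}{2b}.
$$

We also have $W_2(\mu,\mu_h)\le h\le b\sqrt{\mathcal G}/N$ and $W_2(\sigma_b,\sigma_R)\le b-R\le b_0^2/b$. By Eq. (S9), Eq. (9) therefore holds for every initial configuration, with

$$
\Xi^2=4\kappa^{C|\chi|}\,\mathcal G(0)/N .
$$

For independent samples, $\zeta(z_i)=0$ initially and

$$
\mathbb E\,F(0)=\frac1N\iint\ln|z-z'|\,d\rho_0\,d\rho_0\le N\ln(2b_0).
$$

Hence $\mathbb E\,\mathcal G(0)\le N\ln(2\sqrt N)+K_0N$, which proves Theorem 2. ∎
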